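\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\FHL}{\mathsf{FHL}}
\newcommand{\DHL}{\mathsf{DHL}}
\newcommand{\SHL}{\mathsf{SHL}}
\newcommand{\IS}{\mathsf{I}\Sigma^0}
\newcommand{\BS}{\mathsf{B}\Sigma^0}
\newcommand{\PS}{\mathsf{P}\Sigma^0}
\newcommand{\ured}{\leq_{\text{\upshape W}}}
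\newcommand{\uequiv}{\equiv_{\text{\upshape W}}}
\newcommand{\fopart}{{}^1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\De}{\mathrm{De}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{The first-order part of the Halpern--L\"auchli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first-order strength of the Halpern--L\"auchli theorem, the pigeonhole principle for products of finitely branching trees. Its three classical forms have three different first-order parts, none of which is an induction or bounding scheme. Over $\RCA_0$, the finite form is equivalent to the H\'ajek--Paris principle $\PS_1$, that is, to the well-foundedness of $\omega^\omega$. The dense form is equivalent to $\PS_2$. The strong subtree form is a $\Pi^1_1$-conservative extension of $\BS_2+\PS_1$, and is not provable from $\BS_3$. In the Weihrauch degrees, by contrast, the first-order part of the strong subtree form is the ordinary pigeonhole principle. The reversals come from a new coloring, which shows that the finite Halpern--L\"auchli theorem has no primitive recursive bounds.
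\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The infinite pigeonhole principle, $\RT^1$, asserts that a finite coloring of the natural numbers is constant on an infinite set. If the set being colored has some structure, and the monochromatic set must retain it, the resulting principle can be far harder to prove. A basic problem in reverse mathematics is whether this added difficulty shows up in the \emph{first-order part} of the principle, meaning its arithmetical consequences over the base theory $\RCA_0$. The benchmark is Hirst's theorem~\cite[Theorem 6.4]{Hirst} that $\RT^1$ is equivalent to the bounding scheme $\BS_2$. For background we refer to Simpson~\cite{Simpson} and to H\'ajek and Pudl\'ak~\cite{HPu}.

The case studied most closely is the tree pigeonhole principle, $\TT^1$, of Chubb, Hirst, and McNicholl~\cite{CHM}: every finite coloring of $2^{<\omega}$ is constant on a set order-isomorphic to $2^{<\omega}$. Corduan, Groszek, and Mileti~\cite{CGM} showed that $\BS_2$ does not prove $\TT^1$. Chong, Li, Wang, and Yang~\cite{CLWY} showed that $\TT^1$ is $\Pi^1_1$-conservative over $\BS_2+\PS_1$, where $\PS_1$ is a principle equivalent to the totality of the relativized Ackermann function. Dzhafarov, Solomon, and Valenti~\cite{DSV} then proved that $\TT^1$ and $\RT^1$ have the same first-order part in the Weihrauch degrees. They offered this as evidence that $\PS_1$ is unnecessary, and asked how the two notions of first-order part are related. Patey~\cite{Patey} has since removed $\PS_1$, both for $\TT^1$ and for the stronger ordered variable word theorem, and Hwang has proved that Ramsey's theorem for pairs and two colors is also $\Pi^1_1$-conservative over $\BS_2$ (see~\cite[Section 1.1]{Patey}).

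Our subject is the principle of which $\TT^1$ is the simplest consequence, the theorem of Halpern and L\"auchli~\cite{HL}. It is the combinatorial core of Milliken's tree theorem, and so of much of the theory of big Ramsey degrees (see~\cite{Todorcevic}). Some definitions are needed to state it. A \emph{tree} is a nonempty, finitely branching set $T\subseteq\omega^{<\omega}$ that is closed under prefixes and has no leaves. We write $T(n)$ for the set of its nodes of length $n$. A tree is always given together with the function sending $n$ to the canonical index of $T(n)$. For a sequence $\vec T=\seq{T_i:i<d}$ of trees, where $d\geq1$ is the \emph{dimension}, let $\vec T(n)=\prod_{i<d}T_i(n)$. A \emph{$k$-coloring of $\vec T$} is a map $\bigcup_n\vec T(n)\to k$.

\begin{definition}
Fix a tree $T$ and a sequence of trees $\vec T$.
\begin{enumerate}
\item For $\sigma\in T$ and $n\geq|\sigma|$, a set $A\subseteq T$ of extensions of $\sigma$ is \emph{$n$-dense above $\sigma$} if every extension of $\sigma$ in $T(n)$ has an extension in $A$. When $\sigma$ is empty we say $A$ is \emph{$n$-dense}.
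\item For $\vec\sigma\in\vec T(m)$ and $m\leq n\leq t$, a \emph{$(\vec\sigma,n)$-matrix at level $t$} is a product $\prod_{i<d}A_i$ in which each $A_i\subseteq T_i(t)$ is $n$-dense above $\sigma_i$. We also call it an \emph{$(m,n)$-matrix}.
\item For nonempty $L\subseteq\omega$, a set $S\subseteq\bigcup_{l\in L}T(l)$ is a \emph{strong subtree with level set $L$} if it has exactly one node of length $\min L$, its \emph{root}, and the following hold for all consecutive $l<l'$ in $L$. Every node of $S\cap T(l')$ extends a node of $S\cap T(l)$, and every immediate successor in $T$ of a node of $S\cap T(l)$ has exactly one extension in $S\cap T(l')$.
\end{enumerate}
\end{definition}

The theorem has three classical forms, which are usually treated as interchangeable.

\begin{statement}[Finite form, $\FHL$]
For every $\vec T$ and $k\geq1$ there is a $t$ such that every map $\vec T(t)\to k$ is constant on an $(m,m+1)$-matrix for some $m<t$.
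\end{statement}

\begin{statement}[Dense form, $\DHL$]
For every $\vec T$, $k\geq 1$, and $k$-coloring $f$ of $\vec T$, there are $m$, $\vec\sigma\in\vec T(m)$, and $c<k$ such that for every $n\geq m$, $f$ has constant value $c$ on a $(\vec\sigma,n)$-matrix at some level.
\end{statement}

\begin{statement}[Strong subtree form, $\SHL$]
For every $\vec T$, $k\geq 1$, and $k$-coloring $f$ of $\vec T$, there are strong subtrees $S_i\subseteq T_i$ with a common infinite level set such that $f$ is constant on $\bigcup_n\prod_{i<d}(S_i\cap T_i(n))$.
\end{statement}

\noindent A superscript $d$ denotes the restriction to dimension $d$. Thus $\SHL^1$ implies $\TT^1$.

In response to a question of Dobrinen, Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey~\cite[Theorem 3.4]{ACDMP} proved that every instance of $\SHL$ computes a solution. Its strength is therefore a matter of how much induction it needs. For trees of the form $b^{<\omega}$, $\SHL$ follows from the ordered variable word theorem, so Patey's result applies to it. One might expect the same first-order part in general.

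We show that this expectation fails, and identify the first-order part of each form. The answers involve the principles $\PS_n$ of H\'ajek and Paris, which lie strictly between $\IS_n$ and $\IS_{n+1}$ and are incomparable with $\BS_{n+1}$. Over $\RCA_0$, we prove the following.
\begin{itemize}
\item $\FHL$ is equivalent to $\PS_1$ (Theorem~\ref{thm:finite}).
\item $\DHL$ is equivalent to $\PS_2$, even for binary trees and two colors. So is the assertion that every instance of $\SHL$ computes a solution (Theorem~\ref{thm:dense}).
\item $\SHL$ implies $\BS_2+\PS_1$ and is $\Pi^1_1$-conservative over it (Theorem~\ref{thm:main}).
\end{itemize}
In particular $\SHL$, unlike $\TT^1$ or Ramsey's theorem for pairs and two colors, proves that the Ackermann function is total. The extra strength disappears in each fixed dimension: for standard $d\geq2$, the three answers become $\RCA_0$, $\IS_2$, and $\BS_2$.

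These results also bear on Questions 6.2 and 6.3 of~\cite{DSV}. The first asks for a natural instance-solution form of $\PS_1$, and $\FHL$ is one. As for the second, we show that in the Weihrauch degrees $\SHL$ has the same first-order part as $\TT^1$ and $\RT^1$ (Theorem~\ref{thm:weihrauch}). So the two notions of first-order part disagree already among pigeonhole principles for trees.

One consequence can be stated without any logic. For the trees $b^{<\omega}$, Shelah's bound for the Hales--Jewett theorem~\cite{Shelah} gives primitive recursive bounds in $\FHL$. For the tree whose nodes of length $i$ have $i+2$ immediate successors, we show that the optimal bound for two colors, as a function of the dimension, dominates every primitive recursive function (Theorem~\ref{thm:ackermann}).

\section{Preliminaries}\label{sec:prelim}

We identify a number with the set of its predecessors, and write $g^{(j)}$ for the $j$th iterate of a function $g$. Within a formal theory, $\omega$ denotes the set of all numbers of that theory, and ``finite'' means coded by a number.

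\begin{definition}
For $n\geq1$, $\PS_n$ consists of $\IS_n$ and the following scheme. For every $\Sigma^0_n$-definable partial function $\eta$ and every $N$, there is a sequence $u_0,\ldots,u_N$ such that $\eta(x)\leq u_{i+1}$ whenever $i<N$, $x\leq u_i$, and $\eta(x)$ is defined. Such a sequence is called an \emph{approximation} to the iteration of $\eta$.
\end{definition}

\begin{theorem}[H\'ajek and Paris~\cite{HPa}; see {\cite[Theorem 1]{KY}}]\label{thm:HP}
Fix $n\geq 1$. Over $\RCA_0$, the principles $\PS_n$ and $\BS_{n+1}$ are incomparable, and their conjunction is strictly weaker than $\IS_{n+1}$.
\end{theorem}

Call $h:\omega\to\omega$ \emph{expanding} if it is strictly increasing and $h(x)>x$ for all $x$. The fast-growing hierarchy over $h$ is given by
\[
h_0=h,\qquad h_{e+1}(x)=h_e^{(x+1)}(x).
\]
In $\RCA_0$ these are partial functions, and the relation ``$h_e(x)$ is defined and at most $y$'' is primitive recursive in $h$. If $h_E$ is total, then the $h_e$ for $e\leq E$ are total and expanding, and $h_e\leq h_{e+1}$ for $e<E$. For each standard $e$, $\RCA_0$ proves that $h_e$ is total.

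\begin{theorem}[Kreuzer and Yokoyama~\cite{KY}]\label{thm:KY}
Over $\RCA_0$, the following are equivalent: $\PS_1$; the well-foundedness of $\omega^\omega$; the totality of $h_e$ for all $e$ and all expanding $h$.
\end{theorem}

\noindent (The last item is stated in~\cite{KY} with P\'eter's version of the recursion. The two versions bound each other after a change of index.)

For a first-order structure $M$ and $X\subseteq M$, let $M[X]$ be the second-order structure whose sets are those $\Delta^0_1$-definable from $X$. Recall that $\RCA_0^*$ and $\WKL_0^*$ are obtained from $\RCA_0$ and $\WKL_0$ by weakening $\IS_1$ to $\Delta^0_1$ induction and the totality of exponentiation. We use the following standard facts. The third is due to Simpson and Smith~\cite{SS}; for the others see~\cite{FKWY} or~\cite[Section 2]{Patey}.

\begin{lemma}\label{lem:models}\
\begin{enumerate}
\item Let $(M,\mathcal S)\models\RCA_0+\BS_2$, and let $\mathcal S'$ consist of its $\Delta^0_2$-definable sets. Then $(M,\mathcal S')\models\RCA_0^*$, and the $\Sigma^0_1$ relations of $(M,\mathcal S')$ are the $\Sigma^0_2$ relations of $(M,\mathcal S)$.
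\item If a model of $\RCA_0^*$ with first-order part $M$ contains a set $Y$ and its jump, then $M[Y]\models\RCA_0+\BS_2$.
\item Every countable model of $\RCA_0^*$ extends to a model of $\WKL_0^*$ with the same first-order part.
\end{enumerate}
\end{lemma}

\noindent We call $(M,\mathcal S')$ the \emph{jump model} of $(M,\mathcal S)$. By (1), it satisfies $\RCA_0$ exactly when $(M,\mathcal S)$ satisfies $\IS_2$, and $\PS_1$ exactly when $(M,\mathcal S)$ satisfies $\PS_2$.

A problem $\mathsf P$ is \emph{Weihrauch reducible} to a problem $\mathsf Q$, written $\mathsf P\ured\mathsf Q$, if one Turing functional maps each $\mathsf P$-instance $x$ to a $\mathsf Q$-instance, and a second computes a solution to $x$ from $x$ and any solution to that $\mathsf Q$-instance. The \emph{first-order part} $\fopart\mathsf P$ was defined by Dzhafarov, Solomon, and Yokoyama~\cite{DSY}. Its instances are triples $\seq{A,\Delta,\Gamma}$, with $A$ a set and $\Delta,\Gamma$ functionals, such that $\Delta(A)$ is a $\mathsf P$-instance and $\Gamma(A,G)(0)$ halts for every solution $G$ to $\Delta(A)$. Its solutions are the resulting values $\Gamma(A,G)(0)$. As in~\cite{DSV}, a subscript $\NN$ denotes the problem whose instances are colorings with bounded range, no bound being supplied.

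We code a sequence of subtrees $\seq{S_i:i<d}$ by the set $\set{\seq{i,\sigma}:\sigma\in S_i}$, and refer to $\seq{i,\sigma}$ as a node of length $|\sigma|$. We assume that the code of a node is at least its length, that $\seq{a,x}<(2s+2)^2$ for numbers $a,x\leq s$, and that the output and the oracle queries of a computation are bounded by its number of steps.

\section{The finite form}\label{sec:finite}

All lemmas and propositions in this section are proved in $\RCA_0$. We begin with an upper bound. The argument is a quantitative version of the quantifier exchanges in the original proof of Halpern and L\"auchli~\cite{HL}, arranged so that the induction used is visible.

Fix $\vec T$ of dimension $d$, a level $t$, and an expanding $h$ with $h(n)\geq|\vec T(n)|$ for all $n$. For $1\leq j\leq d$, a \emph{$j$-box} is a product $\prod_{i<j}A_i$ of nonempty sets $A_i\subseteq T_i(t)$. It is \emph{$n$-dense} if each factor is. A set $Q\subseteq\prod_{i<j}T_i(t)$ is \emph{$n$-spread} if every element of $\prod_{i<j}T_i(n)$ has a coordinatewise extension in $Q$. The task is to pass from spread sets to dense boxes. The next definition lets us shrink the remaining coordinates while doing so.

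\begin{definition}
A \emph{$j$-system} is a finite partial order $R$, with an arbitrary function $\rk:R\to\omega$ and sets $Q_r\subseteq\prod_{i<j}T_i(t)$ for $r\in R$, such that $Q_{r'}\supseteq Q_r$ whenever $r'\leq r$.
\begin{enumerate}
\item The system satisfies $\Sp(n,p)$ if for every $p$-dense $j$-box $A$ and every $r$ with $\rk(r)\geq p$, there is an $r'\leq r$ with $\rk(r')\geq n$ such that $A\cap Q_{r'}$ is $n$-spread.
\item It satisfies $\De(n,p)$ if the same holds with ``is $n$-spread'' replaced by ``contains an $n$-dense $j$-box''.
\end{enumerate}
\end{definition}

Let $D_j=2^{j+1}-4$, so that $D_1=0$ and $D_{j+1}=2D_j+4$.

\begin{lemma}\label{lem:systems}
Suppose $1\leq j\leq d$, $n_0\geq1$, and $h_{e+D_j}$ is total. If a $j$-system satisfies $\Sp(n,h_e(n))$ for all $n\geq n_0$, then it satisfies $\De(n,h_{e+D_j}(n))$ for all $n\geq n_0$.
\end{lemma}

\begin{proof}
Fix $E$ with $h_E$ total. We prove the statement by induction on $j$, for all $j$-systems, all $n_0$, and all $e$ with $e+D_j\leq E$. Both properties are vacuous for $p>t$, so the quantifiers on $n$ are bounded and the induction formula is $\Pi^0_1$. We will use that, for $a+2\leq E$, $n\geq1$, and $N\leq h(n)$,
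\begin{equation}\label{eq:iterate}
h_a^{(N)}(n)\leq h_{a+1}(h(n))\leq h_{a+1}(h_{a+1}(n))\leq h_{a+2}(n).
\end{equation}

For $j=1$ the two properties coincide. Assume the result for $j$, and fix a $(j+1)$-system satisfying the hypothesis. Let $a=e+D_j$. We write $(j+1)$-boxes as $A\times B$, with $B\subseteq T_j(t)$.

\smallskip
\noindent\emph{Claim.} Let $n\geq n_0$ and $p=h_{a+2}(n)$. If $A\times B$ is $p$-dense and $\rk(r)\geq p$, then there are $r'\leq r$ with $\rk(r')\geq n$ and an $n$-dense $j$-box $A'\subseteq A$ such that $\set{y\in B:(x,y)\in Q_{r'}}$ is $n$-dense for every $x\in A'$.
\smallskip

For $\tau\in T_j(n)$, consider the $j$-system with order $R$, rank function $\min\set{\rk,p}$, and sets
\[
Q^\tau_q=\set{x:(x,y)\in Q_q\text{ for some }y\in B\text{ extending }\tau}.
\]
It satisfies $\Sp(n',h_e(n'))$ for all $n'\geq n$. Indeed, this is vacuous if $h_e(n')>p$. Otherwise $B$ is $h_e(n')$-dense, and we apply the hypothesis to the product of the given $j$-box with $B$. By induction, each of these systems satisfies $\De(n',h_a(n'))$ for all $n'\geq n$.

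List $T_j(n)$ as $\tau_0,\ldots,\tau_{N-1}$, and let $p_l=h_a^{(N-l)}(n)$ for $l\leq N$. By \eqref{eq:iterate}, $p_0\leq p$. We can thus choose $r=r_0\geq\cdots\geq r_N$ and $j$-boxes $A=A^0\supseteq\cdots\supseteq A^N$ so that $\rk(r_l)\geq p_l$, the box $A^l$ is $p_l$-dense, and $A^{l+1}\subseteq Q^{\tau_l}_{r_{l+1}}$ for $l<N$. Then $r_N$ and $A^N$ prove the claim.

Now form a $j$-system whose elements are the pairs $(r,B)$ with $r\in R$ and $\emptyset\neq B\subseteq T_j(t)$. Let $(r',B')\leq(r,B)$ if $r'\leq r$ and $B'\subseteq B$. The rank of $(r,B)$ is the largest $n\leq\rk(r)$ such that $B$ is $n$-dense, and its set is
\[
Q^*_{(r,B)}=\set{x:\set x\times B\subseteq Q_r}.
\]
Suppose $n'\geq n\geq n_0$, the $j$-box $A$ is $h_{a+2}(n')$-dense, and $(r,B)$ has rank at least $h_{a+2}(n')$. Given $\vec\nu\in\prod_{i<j}T_i(n)$, apply the claim with $n'$, choose $x\in A'$ extending $\vec\nu$, and let $B'=\set{y\in B:(x,y)\in Q_{r'}}$. Then $(r',B')\leq(r,B)$ has rank at least $n'$, and $x\in A\cap Q^*_{(r',B')}$. Do this in turn for each of the $N\leq h(n)$ tuples $\vec\nu$, keeping $A$ fixed and letting $n'$ run through $h_{a+2}^{(N-1)}(n),\ldots,h_{a+2}(n),n$. By \eqref{eq:iterate}, this shows that the new system satisfies $\Sp(n,h_{a+4}(n))$.

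By induction, it satisfies $\De(n,h_{a+4+D_j}(n))$ for all $n\geq n_0$. Since $a+4+D_j=e+D_{j+1}$, and since $A'\subseteq Q^*_{(r',B')}$ means $A'\times B'\subseteq Q_{r'}$, this is the desired conclusion for the original system.
\end{proof}

\begin{proposition}\label{prop:upper}
If $h_{D_d}$ is total and $t\geq h_{D_d}^{(k)}(1)$, then every map $f:\vec T(t)\to k$ is constant on an $(m,h(m))$-matrix for some $m$.
\end{proposition}

\begin{proof}
Suppose not. For $c<k$, consider the $d$-system with a single element, of rank $t$, whose set is $\set{x:f(x)\neq c}$. The part of an $h(n)$-dense box above any $\vec\sigma\in\vec T(n)$ is an $(n,h(n))$-matrix, so this system satisfies $\Sp(n,h(n))$ for all $n$. By Lemma~\ref{lem:systems}, for $n\geq1$ every $h_{D_d}(n)$-dense box contains an $n$-dense box omitting the color $c$. Starting with $\vec T(t)$ and applying this once for each color, we obtain a nonempty box omitting every color, which is absurd.
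\end{proof}

We turn to the lower bound. The idea is as follows. Colorings that rule out matrices rooted at different sets of levels can be combined by taking their product, but this uses too many colors. If each coloring takes \emph{many} values on the matrices it rules out, then the number of colors can be brought back down, at the price of doubling the dimension. The tool for this is a bipartite Ramsey coloring, obtained by the counting argument of Erd\H os~\cite{Erdos}.

\begin{lemma}\label{lem:disperser}
Let $q\geq2$ and $|U|\leq2^b$. There is a map $E:U\times U\to q$ taking all $q$ values on $V\times W$ whenever $V,W\subseteq U$ each have at least $q(2b+1)$ elements.
\end{lemma}

\begin{proof}
Let $w=q(2b+1)$. Since $(1-1/q)^q\leq1/2$, the proportion of maps that omit a given value on a given $w\times w$ rectangle is $(1-1/q)^{w^2}\leq2^{-w(2b+1)}$. There are at most $q2^{2bw}$ choices of a value and a rectangle, and $q2^{-w}<1$.
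\end{proof}

The sets of levels that we can rule out are described by a variant of the largeness notions of Ketonen and Solovay~\cite{KS}.

\begin{definition}
A finite set $L$ of positive integers is \emph{$0$-small} if $|L|\leq1$. It is \emph{$(n+1)$-small} if it is empty or is the union of at most $\min L+1$ many $n$-small sets.
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $h$ be expanding, and let $L$ be a nonempty finite set with $h(m)\leq m'$ for all $m<m'$ in $L$. If $1\leq x\leq\min L$, and $h_n(x)$ is undefined or exceeds $\max L$, then $L$ is $n$-small.
\end{lemma}

\begin{proof}
We use $\Pi^0_1$ induction on $n$. For $n=0$, elements $m<m'$ of $L$ would give $h(x)\leq h(m)\leq m'$. For $n+1$, let $x_0=x$ and $x_{i+1}=h_n(x_i)$, for as long as these values are defined and at most $\max L$. By hypothesis the last term is $x_l$ for some $l\leq x$. By induction, the sets $L\cap[x_i,x_{i+1})$ for $i<l$ and $L\cap[x_l,\infty)$ are $n$-small. There are at most $x+1\leq\min L+1$ of them.
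\end{proof}

All of our reversals rest on the next lemma.

\begin{lemma}\label{lem:coloring}
Let $L$ be $n$-small, let $q\geq2$, let $\Omega$ be a finite set, and let $\pi_m:\Omega\to\omega$ be given for each $m\in L$. There is a map $\varphi:\Omega^{2^n}\to q$ with the following property. If $m\in L$, and $A_i\subseteq\Omega$ for $i<2^n$ are such that each $\pi_m(A_i)$ contains all numbers below $\max\set{q,m+1}^{8^n}$, then $\varphi$ takes all $q$ values on $\prod_iA_i$.
\end{lemma}

\begin{proof}
The search for $\varphi$ is bounded, so we may use $\Pi^0_1$ induction on $n$. There is nothing to prove when $L$ is empty. If $n=0$ and $L=\set m$, let $\varphi(x)$ be the remainder of $\pi_m(x)$ modulo $q$.

Suppose $L$ is $(n+1)$-small, and let $p=\max\set{q,\min L+1}$. Write $L=\bigcup_{j<r}L_j$, with $r\leq p$ and each $L_j$ being $n$-small. Let $\varphi_j:\Omega^{2^n}\to p^8$ be given by the inductive hypothesis for $L_j$, with $p^8$ in place of $q$, and let $\psi(\vec x)=\seq{\varphi_j(\vec x):j<r}$. The values of $\psi$ lie in a set $U$ of size at most $p^{8p}\leq2^{8p^2}$. Since $p\geq2$,
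\[
q(16p^2+1)\leq p(16p^2+1)\leq p^8.
\]
So Lemma~\ref{lem:disperser} gives an $E:U\times U\to q$ taking all values on every rectangle whose sides have size at least $p^8$. For $\vec x,\vec y\in\Omega^{2^n}$, define
\[
\varphi(\vec x,\vec y)=E(\psi(\vec x),\psi(\vec y)).
\]

Let $m$ and $\seq{A_i:i<2^{n+1}}$ be as in the statement, say with $m\in L_j$. As $p\leq\max\set{q,m+1}$, we have
\[
\max\set{p^8,m+1}^{8^n}\leq\max\set{q,m+1}^{8^{n+1}}.
\]
Hence $\varphi_j$, and therefore $\psi$, takes at least $p^8$ values on the product of the first $2^n$ sets $A_i$, and also on the product of the last $2^n$. By the choice of $E$, the map $\varphi$ takes all values on $\prod_iA_i$.
\end{proof}

\begin{theorem}\label{thm:ackermann}
Let $T$ be the tree of all $\sigma$ with $\sigma(i)\leq i+1$ for $i<|\sigma|$. Let $t(d)$ be the least $t$ such that every map $T(t)^d\to2$ is constant on some $(m,m+1)$-matrix. Then $t(16^n)\geq h_n(1)$, where $h$ is the successor function. Hence $t(d)$ dominates every primitive recursive function of $d$.
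\end{theorem}

\begin{proof}
Let $1\leq t<h_n(1)$. By Lemma~\ref{lem:sparse}, $L=\set{1,\ldots,t}$ is $n$-small. Let $\Omega=T(t)^{8^n}$, and for $m\in L$ let $\pi_m(\vec\sigma)$ be the number whose digits in base $m+1$ are the $\sigma_j(m-1)$ for $j<8^n$. An $(m-1,m)$-matrix in $T(t)^{16^n}=\Omega^{2^n}$ is a product of $2^n$ subsets of $\Omega$, each of which $\pi_m$ maps onto $(m+1)^{8^n}$. So the map given by Lemma~\ref{lem:coloring} for $q=2$ is not constant on any such matrix. The last assertion follows because $t(d)$ is nondecreasing and $h_{n+1}(1)=h_n(h_n(1))\geq h_n(n)$.
\end{proof}

\begin{theorem}\label{thm:finite}\
\begin{enumerate}
\item For each standard $d$, $\RCA_0$ proves $\FHL^d$.
\item Over $\RCA_0$, both $\FHL$ and its restriction to two colors are equivalent to $\PS_1$.
\item Over $\RCA_0$, the restriction of $\SHL$ to two colors implies $\PS_1$.
\end{enumerate}
\end{theorem}

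\begin{proof}
Proposition~\ref{prop:upper} with $h(n)=n+|\vec T(n)|$ gives (1). Together with Theorem~\ref{thm:KY}, it also shows that $\PS_1$ implies $\FHL$.

Suppose $\PS_1$ fails. Fix an expanding $h$, an $n$, and an $x\geq1$ with $h_n(x)$ undefined. Let $m_i=h^{(i)}(x)$, and let $T$ be the tree of all $\sigma$ with $\sigma(i)<(m_i+1)^{8^n}$ for $i<|\sigma|$. For each $t$, the set $\set{m_i:i<t}$ is $n$-small by Lemma~\ref{lem:sparse}. Let $\varphi_t:T(t)^{2^n}\to2$ be the least map satisfying Lemma~\ref{lem:coloring} for this set, with $\Omega=T(t)$ and $\pi_{m_i}(\sigma)=\sigma(i)$. Then $\varphi_t$ is not constant on any $(i,i+1)$-matrix, so $\FHL$ fails for two colors. Moreover, given strong subtrees with a common level set $\set{l_0<l_1<\cdots}$, their nodes of length $l_1$ form an $(l_0,l_0+1)$-matrix. So $\bigcup_t\varphi_t$ is an instance of $\SHL$ with no solution.
\end{proof}

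\section{The dense form}\label{sec:dense}

To defeat $\DHL$ we need not rule out every root level at once. It suffices to rule out unboundedly many levels, each from some point on. This lets us work with approximations, and moves the reversal up by one jump.

\begin{definition}
An \emph{$n$-small sequence} is a sequence $\seq{L_t:t\in\omega}$ of $n$-small sets such that there are arbitrarily large $m$ belonging to $L_t$ for all sufficiently large $t$.
\end{definition}

\begin{lemma}[$\RCA_0$]\label{lem:smallseq}
If $\IS_2$ fails, there is a $1$-small sequence. If $\PS_2$ fails, there is an $n$-small sequence for some $n$.
\end{lemma}

\begin{proof}
Suppose $\IS_2$ fails. Then there are $a\geq1$ and a bounded formula $\theta$ such that $\set{i<a:\exists x\,\forall y\,\theta(i,x,y)}$ does not exist as a set. For each $i<a$ satisfying this formula, let $x_i$ be the least witness $x$. The $x_i$ are unbounded, since otherwise the set would exist by bounded $\Pi^0_1$ comprehension. Let $x_{i,t}$ be the least $x<t$ with $(\forall y<t)\,\theta(i,x,y)$, or $t$ if there is none. If $x_i$ exists then $x_{i,t}=x_i$ for all large $t$, by $\BS_1$. Let $L_t=\set{x_{i,t}:i<a}\cap[a,\infty)$. This set has at most $a$ elements, all at least $a$, so it is $1$-small.

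Now suppose $\IS_2$ holds and $\PS_2$ fails. The jump model satisfies $\RCA_0+\neg\PS_1$, so it contains an expanding $h$ with $h_n(x)$ undefined for some $n$ and $x\geq1$. Then $L=\set{h^{(i)}(x):i\in\omega}$ is an unbounded $\Delta^0_2$ set. By Lemma~\ref{lem:sparse} in the jump model, all of its finite subsets are $n$-small. By the limit lemma, the original model contains a sequence of finite sets $L[t]$ of positive integers converging to $L$. By $\BS_2$, it converges on each bounded interval. Let $L_t$ be the longest $n$-small initial segment of $L[t]$. Every element of $L$ then belongs to $L_t$ for all large $t$.
\end{proof}

Part (2) of the next proposition is a diagonalization in the spirit of Corduan, Groszek, and Mileti~\cite{CGM}. It uses the following fact, which is essentially~\cite[Lemma 4.3]{DSV}. From any list of at most $K$ finite antichains, each with at least $K$ elements, one can choose pairwise incomparable representatives. To do so, take a longest string occurring in the list, assign it to an antichain containing it, delete from each other antichain the at most one string comparable with it, and repeat.

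\begin{proposition}[$\RCA_0$]\label{prop:binary}
Let $X=\seq{L_t:t\in\omega}$ be an $n$-small sequence, and let $\vec T$ consist of $d=2^n$ copies of $2^{<\omega}$.
\begin{enumerate}
\item There is a $2$-coloring of $\vec T$ such that for every $m'$ there is a $p\geq m'$ for which no $(m',p)$-matrix is monochromatic.
\item There is an $X$-computable $2$-coloring of $\vec T$ with no $X$-computable $\SHL$-solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_m=(m+1)^{8^n}$. In both parts, we color level $t$ by the least map satisfying Lemma~\ref{lem:coloring} for $L_t$, for $q=2$, and for the set $\Omega$ of binary strings of length $t$. Only the maps $\pi_m$ differ.

For (1), let $\pi_m(\sigma)=\sum\sigma(m+l)2^l$, summed over all $l<N_m$ with $m+l<t$. Given $m'$, choose $m\geq m'$ and $p\geq m+N_m$ so that $m\in L_t$ for all $t\geq p$. An $(m',p)$-matrix lies at a level $t\geq p$, and $\pi_m$ takes all values below $N_m$ on each of its factors. So it is not monochromatic.

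For (2), let $W_{e,i}$ be the set of binary strings $\sigma$ such that $\seq{i,\sigma}$ belongs to the $e$th $X$-c.e.\ set. For $e<m$ and $i<d$, let $Y_{m,e,i}$ be the first antichain of size $mdN_m$ to appear in $W_{e,i}$, if there is one. Fix $t$ and $m\in L_t$. Consider the triples $(e,i,v)$ with $e<m$, $i<d$, and $v<N_m$ such that $Y_{m,e,i}$ has appeared by stage $t$ and its strings have length at most $t$. Choose pairwise incomparable strings $\nu_{e,i,v}\in Y_{m,e,i}$, one for each such triple. Let $\pi_m(\sigma)=v$ if $\sigma$ extends $\nu_{e,i,v}$, and let $\pi_m(\sigma)=0$ if $\sigma$ extends none of these strings.

Suppose $\seq{S_i:i<d}$ is an $X$-computable solution, and fix $e$ with $S_i=W_{e,i}$ for all $i$. Choose $m>e$ belonging to $L_t$ for all large $t$. Each $S_i$ has arbitrarily large antichains, so by $\BS_1$ all the $Y_{m,e,i}$ have appeared by some stage. Take a sufficiently large $t$ in the level set of the solution. Every string in $Y_{m,e,i}$ has an extension in $S_i$ of length $t$. Hence, for each $i$, $\pi_m$ takes all values below $N_m$ on the nodes of $S_i$ of length $t$. So level $t$ of the solution is not monochromatic, a contradiction.
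\end{proof}

\begin{theorem}\label{thm:dense}
The following are equivalent over $\RCA_0$.
\begin{enumerate}
\item $\PS_2$.
\item $\DHL$.
\item Every instance of $\SHL$ has a solution computable from that instance.
\end{enumerate}
For each standard $d\geq2$, the restrictions of \textup{(2)} and \textup{(3)} to dimension $d$ are equivalent to $\IS_2$. All of these equivalences remain true if \textup{(2)} and \textup{(3)} are restricted to two colors and to copies of $2^{<\omega}$.
\end{theorem}

\begin{proof}
Assume (1), and suppose $f$ is a $k$-coloring of $\vec T$ for which $\DHL$ fails. For each $\vec\sigma$ and $c<k$ there is an $n$ such that no $(\vec\sigma,n)$-matrix has constant color $c$. This property is $\Pi^0_1$, and it persists as $n$ increases. By $\BS_2$, for each $m$ there is an $n\geq m$ such that no $(m,n)$-matrix is monochromatic. So there is an expanding $\Delta^0_2$ function $h$ with $h(m)\geq|\vec T(m)|$ such that no $(m,h(m))$-matrix is monochromatic, for any $m$. But the jump model satisfies $\RCA_0+\PS_1$, so $h_{D_d}$ is total there. This contradicts Proposition~\ref{prop:upper}. For standard $d$ we only need the jump model to satisfy $\RCA_0$, so $\IS_2$ suffices.

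Assume (2), and fix $\vec\sigma$ and $c$ as in $\DHL$ for a given coloring. We compute a solution by recursion. Take any tuple of color $c$ extending $\vec\sigma$ as the tuple of roots. If the nodes chosen last have length $l$, search for a $(\vec\sigma,l+1)$-matrix of color $c$, and choose from its factors one extension of each immediate successor of each of those nodes. This proves (3), for the same trees and the same number of colors.

The reversals follow from Lemma~\ref{lem:smallseq} and Proposition~\ref{prop:binary}(2). When $\IS_2$ fails, the counterexample has dimension $2$, and dummy coordinates can be added to it.
\end{proof}

In~\cite[Theorem 1]{HL}, the dense form is phrased for subsets $Q$ of the full product $\prod_iT_i$, and the nodes of a matrix may have different lengths. It says that either $Q$ contains a $(0,n)$-matrix for every $n$, or for some $m$ the complement of $Q$ contains an $(m,n)$-matrix for every $n\geq m$. This statement, too, is equivalent to $\PS_2$. Assuming $\PS_2$, if the second alternative fails then a $\Delta^0_2$ function $h$ witnesses the failure. Lemma~\ref{lem:systems}, applied in the jump model to the one-element systems with sets $Q\cap\vec T(t)$, then yields the first alternative. Conversely, let $f$ be as in Proposition~\ref{prop:binary}(1), and add one more copy of $2^{<\omega}$. Give $(\vec\sigma,\tau)$ the $f$-color of the tuple obtained by truncating each $\sigma_i$, or padding it with zeros, to length $|\tau|$. Fixing a last coordinate of length at least $p$ in a monochromatic $(m,p)$-matrix would produce a monochromatic $(m,p)$-matrix for $f$. So both alternatives fail.

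\begin{corollary}\label{cor:unprovable}
Let $\Theta$ be a set of $\Pi^1_1$ sentences. Then $\RCA_0+\Theta$ proves $\SHL$ if and only if it proves $\PS_2$. In particular, $\SHL$ is provable from $\IS_3$ but not from $\BS_3$, even for binary trees and two colors.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dense}, $\PS_2$ implies $\SHL$. If $(M,\mathcal S)\models\RCA_0+\Theta+\neg\PS_2$, take an $n$-small sequence $X\in\mathcal S$. Then $M[X]\models\RCA_0+\Theta$, and $\SHL$ fails there by Proposition~\ref{prop:binary}(2). The rest follows from Theorem~\ref{thm:HP}.
\end{proof}

\section{The strong subtree form}\label{sec:strong}

By Theorem~\ref{thm:dense}, a model of $\BS_2+\PS_1$ may contain instances of $\SHL$ with no dense color and no computable solution. In this section we show that a solution can nevertheless be added to it.

The plan is to find a solution whose jump is computable from a path through a $\Delta^0_2$ tree. This is the route to conservation taken by Fiori-Carones, Ko\l odziejczyk, Wong, and Yokoyama~\cite{FKWY}, and by Patey~\cite{Patey} building on Liu and Patey~\cite{LP}. As in~\cite{Patey}, the difficulty is to decide many $\Sigma^0_1$ formulas at once without $\IS_2$. Lemma~\ref{lem:key} is our counterpart of that step. The argument of~\cite{Patey} rests on the Hales--Jewett theorem over a fixed alphabet, whereas we need one that allows unbounded branching and also preserves $\PS_1$.

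Fix $\vec T$ of dimension $d$, a $k$-coloring $f$ of $\vec T$, and a set $X$ computing both. Up to Proposition~\ref{prop:extension} we work in $\RCA_0$.

\begin{definition}
Let $s\leq t$.
\begin{enumerate}
\item An \emph{$(s,t)$-segment} $B$ consists of a set $L_B\subseteq[s,t)$ and, for each $i<d$ and $\nu\in T_i(s)$, a strong subtree $B_{i,\nu}$ of $T_i$ with level set $L_B\cup\set t$ whose root extends $\nu$. It is \emph{trivial} if $L_B=\emptyset$.
\item The nodes of $B$ of length $t$ are its \emph{exits}. Its other nodes are \emph{inner}, and $\inn(B)$ is the set of these, each tagged with its coordinate $i$.
\item A map $g:\vec T(s)\to k$ is a \emph{type} of $B$ if $f(\vec\sigma)=g(\vec\sigma\res s)$ for every tuple $\vec\sigma$ of inner nodes of equal length, one from each coordinate.
\item $B$ \emph{respects} a map $z$ on $\vec T(t)$ if, for tuples $\vec\tau$ of exits, $z(\vec\tau)$ depends only on $\vec\tau\res s$. We then write $z_B$ for the induced map on $\vec T(s)$.
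\item If $C$ is a $(t,u)$-segment, then $BC$ is the $(s,u)$-segment obtained by replacing each exit $\tau$ of $B$ in coordinate $i$ with $C_{i,\tau}$. Thus $L_{BC}=L_B\cup L_C$.
\end{enumerate}
\end{definition}

A trivial segment simply selects one extension of each node of length $s$. It respects every map and has every type. Composition is associative, and the following facts are immediate from the definitions.
\begin{enumerate}
\item[(S1)] If $C$ respects $z$ and $B$ respects $z_C$, then $BC$ respects $z$, and $z_{BC}=(z_C)_B$.
\item[(S2)] If $C$ has type $g$, and $B$ respects $g$ and has type $g_B$, then $BC$ has type $g_B$.
\item[(S3)] If $C$ is trivial, then $BC$ has the same inner nodes and types as $B$.
\item[(S4)] Choosing one exit from each $C_{i,\tau}$ gives a trivial segment $C^\circ$ such that $z_{C^\circ}=z_C$ for every $z$ that $C$ respects.
\end{enumerate}

We use the finite form only through the next lemma.

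\begin{lemma}\label{lem:onelevel}
Assume $\FHL^d$. For all $s$ and all $r\geq1$ there is a $t>s$ such that every map $y:\vec T(t)\to r$ is respected by a nontrivial $(s,t)$-segment that has a type.
\end{lemma}

\begin{proof}
Let $U_i(m)$ be the set of functions assigning to each $\nu\in T_i(s)$ an extension of $\nu$ in $T_i(s+m)$. Ordered by pointwise extension, these form a tree $U_i$, after the obvious coding by strings. Let $t_0$ be given by $\FHL^d$ for $\vec U$ and $r^{|\vec T(s)|}$ colors, and let $t=s+t_0$. Given $y$, color $\vec e\in\vec U(t_0)$ by the function $\vec\nu\mapsto y(\seq{e_i(\nu_i):i<d})$. Fix $m$, $\vec\rho\in\vec U(m)$, and a monochromatic $(\vec\rho,m+1)$-matrix $\prod_iA_i$.

Define $C$ with $L_C=\set{s+m}$ as follows. The root of $C_{i,\nu}$ is $\rho_i(\nu)$. For each immediate successor $\tau$ of this root there is, by density, an $e\in A_i$ such that $e(\nu)$ extends $\tau$. Choose one such $e(\nu)$ as an exit. Since the matrix is monochromatic, $C$ respects $y$. It has a type because only one tuple of inner nodes lies above each $\vec\nu\in\vec T(s)$.
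\end{proof}

Next we attach to each segment a count of convergent computations. For a set $F$ of nodes, let $F\res u$ consist of its nodes of length less than $u$. If $F$ is finite and nonempty, and its longest node has length $l$, let
\[
J(F)=\set{\seq{a,x}:\Phi_a(X,F)(x)\text{ halts in at most }l\text{ steps}}.
\]
Let $J(\emptyset)=\emptyset$. By our conventions, $J(F\res u)\subseteq J(F)$. The \emph{value} of an $(s,t)$-segment $B$ is $v(B)=0$ if $B$ is trivial, and otherwise
\[
v(B)=1+\sum_A|J(\inn(AB))\cap s|,
\]
where $A$ ranges over all $(0,s)$-segments. It is bounded by a number $b(s)$, computable from $X$ and $s$, that does not depend on $t$. Let $C$ be a $(t,u)$-segment. Since $\inn(AB)=\inn(ABC)\res t$, no summand decreases on passing from $B$ to $BC$. This gives the following.
\begin{enumerate}
\item[(V1)] If $C$ is trivial, then $v(BC)=v(B)$.
\item[(V2)] If $C$ is nontrivial and $v(BC)\leq v(B)$, then $B$ is nontrivial, and $J(\inn(ABC))\cap s=J(\inn(AB))\cap s$ for every $(0,s)$-segment $A$.
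\end{enumerate}

For a map $z$ into $k\times(s+1)$, write $\hat z$ for its first component.

\begin{definition}
A sequence $z_1,\ldots,z_j$ of maps $\vec T(t)\to k\times(s+1)$ is \emph{$s$-admissible at level $t$} if
\[
v(B)+|\set{p:(\hat z_p)_B=g}|\leq b(s)
\]
for every $(s,t)$-segment $B$ that respects all the $z_p$, and every type $g$ of $B$.
\end{definition}

Informally, each $\hat z_p$ predicts the colors in which a construction will continue above level $t$. Every prediction that agrees with the type of a segment lowers by one the value that the segment is allowed to have. We will make as many predictions as possible.

The empty sequence is admissible at every level $t\geq s$. Let $K(s)=b(s)k^{|\vec T(s)|}$. A trivial segment has all $k^{|\vec T(s)|}$ types, so no $s$-admissible sequence is longer than $K(s)$. By bounded $\Pi^0_1$ comprehension, there is thus a largest $j$ such that $s$-admissible sequences of length $j$ exist at every level $t\geq s$. Call it $j(s)$.

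If $z_1,\ldots,z_j$ is $s$-admissible at level $u$, and $C$ is a trivial $(t,u)$-segment with $t\geq s$, then $(z_1)_C,\ldots,(z_j)_C$ is $s$-admissible at level $t$, by (S1), (S3), and (V1). So at all sufficiently high levels there is no $s$-admissible sequence of length $j(s)+1$. Let
\[
\beta(s)=(2s+2)^2\,(k(s+1))^{K(s)},
\]
and let $H(s)$ be the least level $t\geq\beta(s)$ at which there is no such sequence. Then $H$ is total and $\Delta^0_2$ in $X$, and $H(s)>s$.

\begin{lemma}\label{lem:key}
Let $s'=H(s)\leq t$. For every $y:\vec T(t)\to s+1$ there is a $y':\vec T(t)\to s'+1$ with the following property. For each $(s',t)$-segment $C$ that has a type and respects $y'$, there is an $(s,s')$-segment $B$ such that $BC$ has a type, $BC$ respects $y$, and $v(BC)\leq v(B)$.
\end{lemma}

\begin{proof}
Let $j=j(s)$, and fix an $s$-admissible sequence $z_1,\ldots,z_j$ at level $t$. Let $y'$ code $(y,z_1,\ldots,z_j)$. This needs at most $\beta(s)\leq s'$ values.

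Suppose $C$ has type $g$ and respects $y'$. Define maps on $\vec T(s')$ by $w_p=(z_p)_C$ for $1\leq p\leq j$, and $w_{j+1}=(g,y_C)$. By the choice of $s'$, the sequence $w_1,\ldots,w_{j+1}$ is not $s$-admissible. So there is an $(s,s')$-segment $B$ respecting all the $w_p$, and a type $g'$ of $B$, such that
\begin{equation}\label{eq:violate}
v(B)+|\set{p\leq j+1:(\hat w_p)_B=g'}|>b(s).
\end{equation}
Let $N=|\set{p\leq j:(\hat w_p)_B=g'}|$. By (S1) and (S4), both $BC$ and $BC^\circ$ respect each $z_p$, and both induce the map $(w_p)_B$ from it.

By (S3) and (V1), $BC^\circ$ has type $g'$ and value $v(B)$. So the admissibility of $z_1,\ldots,z_j$ gives $v(B)+N\leq b(s)$. Comparing with \eqref{eq:violate}, we conclude that $v(B)+N=b(s)$, and that the index $j+1$ is counted in \eqref{eq:violate}. The latter means that $g_B=g'$.

By (S2), $BC$ therefore has type $g'$. Admissibility now applies to $BC$, and gives $v(BC)\leq b(s)-N=v(B)$. Finally, $B$ respects $y_C$ because it respects $w_{j+1}$, so $BC$ respects $y$ by (S1).
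\end{proof}

Define $s_0=0$ and $s_{i+1}=H(s_i)$. In a weak theory, $s_n$ need not exist for every $n$. When we refer to $s_n$, we mean that the finite sequence $s_0,\ldots,s_n$ exists.

\begin{definition}
A set $F$ of nodes of length less than $u$ is \emph{$u$-good} if the following hold.
\begin{enumerate}
\item Either $F$ is empty, or it codes finite strong subtrees of the $T_i$ with a common level set, on whose tuples of nodes of equal length $f$ is constant.
\item Whenever $s_{i+1}\leq u$, the set $F$ has a node with length in $[s_i,s_{i+1})$, and $J(F)\cap s_i=J(F\res s_{i+1})\cap s_i$.
\end{enumerate}
A set $G$ of nodes is \emph{good} if $G\res u$ is $u$-good for every $u$.
\end{definition}

\noindent If $F$ is $u$-good and $u'\leq u$, then $F\res u'$ is $u'$-good, by the monotonicity of $J$.

\begin{lemma}\label{lem:good}
Assume $\FHL^d$. If $u\leq s_n$, then there is a $u$-good set.
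\end{lemma}

\begin{proof}
Choose $t>s_n$ by Lemma~\ref{lem:onelevel}, with $s=s_n$ and $r=s_n+1$. Let $y_0$ be the zero map on $\vec T(t)$. For $i<n$, let $y_{i+1}$ be the map $y_i'$ given by Lemma~\ref{lem:key} for $s=s_i$. Let $C_n$ be a nontrivial $(s_n,t)$-segment that has a type and respects $y_n$. Working downward, Lemma~\ref{lem:key} gives $(s_i,s_{i+1})$-segments $B_i$ such that $C_i=B_iC_{i+1}$ has a type, respects $y_i$, and satisfies $v(C_i)\leq v(B_i)$. Both recursions are bounded searches with $t$ and $s_0,\ldots,s_n$ as parameters, so they can be carried out in $\RCA_0$.

Let $F=\inn(C_0)$. Since $\vec T(0)$ is a singleton and $C_0$ has a type, $F$ satisfies clause (1). Fix $i<n$, and let $A=B_0\cdots B_{i-1}$, which is the trivial $(0,0)$-segment if $i=0$. Then $AB_iC_{i+1}=C_0$ and $\inn(AB_i)=F\res s_{i+1}$. As $C_{i+1}$ is nontrivial, (V2) shows that $B_i$ is nontrivial and that $J(F)\cap s_i=J(F\res s_{i+1})\cap s_i$. Hence $F\res u$ is $u$-good.
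\end{proof}

\begin{proposition}\label{prop:extension}
Let $M[X]$ be a countable model of $\RCA_0+\BS_2$. Suppose it contains an instance of $\SHL$ of dimension $d\in M$ and satisfies $\FHL^d$. Then there is a $G\subseteq M$ such that $M[X\oplus G]$ is a model of $\RCA_0+\BS_2$ in which $G$ solves this instance. If $M[X]$ satisfies $\PS_1$, then so does $M[X\oplus G]$.
\end{proposition}

\begin{proof}
The jump model of $M[X]$ satisfies $\RCA_0^*$ and contains $H$. It contains the set of all the $s_i$, since whether $x$ is one of them is decided by a search through the subsets of $[0,x]$. This set is unbounded: for each $x$ it has a largest element $s_i\leq x$, and then $s_{i+1}>x$. So the relation ``$F$ is $u$-good'' belongs to the jump model, and by Lemma~\ref{lem:good} there are $u$-good sets for all $u\in M$. Listing the nodes of the $T_i$ level by level, we may regard these sets as forming an infinite binary tree in the jump model. By Lemma~\ref{lem:models}(3), the jump model extends to a model $\mathcal N$ of $\WKL_0^*$ with first-order part $M$. Then $\mathcal N$ contains a good set $G$.

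The nodes of $G$ have unbounded lengths, so $\Phi_a(X,G)(x)$ halts if and only if $\seq{a,x}\in J(G\res u)$ for some $u$. By clause (2) of goodness, whenever $\seq{a,x}<s_i$ we have
\begin{equation}\label{eq:jump}
\Phi_a(X,G)(x)\text{ halts}\iff\seq{a,x}\in J(G\res s_{i+1}).
\end{equation}
Hence the jump of $X\oplus G$ belongs to $\mathcal N$. By Lemma~\ref{lem:models}(2), $M[X\oplus G]\models\RCA_0+\BS_2$. By clause (1), $G$ is a solution.

Now suppose $M[X]\models\PS_1$. We first check that $s_n$ exists for every $n\in M$. Let $\theta(\seq{s,j})$ be the least $t\geq\beta(s)$ at which there is no $s$-admissible sequence of length $j$. This is a partial $X$-computable function, and $H(s)=\theta(\seq{s,j(s)+1})$. Let $\kappa(s)$ be the maximum of $s$ and all the $\seq{s,j}$ with $j\leq K(s)+1$. Define $\eta(0)=\kappa(0)+1$ and $\eta(x+1)=\kappa(\theta(x))+1$, and take an approximation $u_0,\ldots,u_{n+1}$ to the iteration of $\eta$. Then $\kappa(s_0)<u_1$, and for $i<n$, if $\kappa(s_i)<u_{i+1}$ then $\kappa(s_{i+1})<u_{i+2}$. The statement ``$s_i$ exists and $\kappa(s_i)<u_{i+1}$'' is $\Delta^0_1$ in the jump model, so by induction $s_n$ exists.

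Every $\Sigma^0_1$-definable partial function of $M[X\oplus G]$ has the form $\Phi_a(X,G)$ for some $a\in M$. Suppose $x\leq s_{a+2i}$. Since also $a\leq s_{a+2i}$, the choice of $\beta$ gives $\seq{a,x}<s_{a+2i+1}$. By \eqref{eq:jump}, if $\Phi_a(X,G)(x)$ halts then its value is below $s_{a+2i+2}$. Thus $\seq{s_{a+2i}:i\leq N}$ is an approximation to the iteration of $\Phi_a(X,G)$, for every $N\in M$.
\end{proof}

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item $\RCA_0+\SHL$ is a $\Pi^1_1$-conservative extension of $\RCA_0+\BS_2+\PS_1$.
\item $\RCA_0+\set{\SHL^d:d\text{ standard}}$ is a $\Pi^1_1$-conservative extension of $\RCA_0+\BS_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Coloring nodes according to their lengths shows that $\SHL^1$ implies $\RT^1$, and hence $\BS_2$. By Theorem~\ref{thm:finite}(3), $\SHL$ implies $\PS_1$. So both theories are extensions as stated.

For (1), suppose $\psi$ is arithmetical and $\RCA_0+\BS_2+\PS_1$ does not prove $\forall X\,\psi(X)$. Take a countable model of this theory containing a counterexample $X_0$, and let $M$ be its first-order part. Then $M[X_0]$ is also a model of the theory. Every such model satisfies $\FHL$, by Theorem~\ref{thm:finite}(2). So Proposition~\ref{prop:extension} lets us build a chain $M[X_0]\subseteq M[X_1]\subseteq\cdots$ of models of the theory in which every instance of $\SHL$ is eventually solved. Its union satisfies $\RCA_0+\SHL+\neg\psi(X_0)$.

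For (2), omit $\PS_1$, solve only the instances of standard dimension, and use Theorem~\ref{thm:finite}(1).
\end{proof}

Combining Theorems~\ref{thm:finite}, \ref{thm:dense}, and~\ref{thm:main} with Theorem~\ref{thm:HP} and Corollary~\ref{cor:unprovable}, we obtain the following.

\begin{corollary}
Over $\RCA_0$, the implications $\DHL\to\SHL\to\FHL$ are strict, and $\SHL$ is incomparable with $\IS_2$.
\end{corollary}

The same construction determines the first-order part of $\SHL$ in the Weihrauch degrees. The corresponding result for $\TT^1$ is~\cite[Corollary 5.8]{DSV}.

\begin{theorem}\label{thm:weihrauch}
$\fopart\SHL_{\NN}\uequiv\RT^1_{\NN}$.
\end{theorem}

\begin{proof}
For $\RT^1_{\NN}\ured\fopart\SHL_{\NN}$, color nodes according to their lengths and ask for the color of a solution.

Conversely, let $\seq{A,\Delta,\Gamma}$ be an instance of $\fopart\SHL_{\NN}$. The jump $A'$ uniformly computes the least $k$ such that the coloring $\Delta(A)$ takes values in $k$. Apply the construction above to $\Delta(A)$, with this $k$ and with $X=A$. The relation ``$F$ is $u$-good'' is uniformly $A'$-computable. By Lemma~\ref{lem:good} and K\"onig's lemma good sets exist, and each is a solution to $\Delta(A)$. By compactness, there is a least $u$ such that $\Gamma(A,F)(0)$ halts in fewer than $u$ steps for every $u$-good $F$. Since $A'$ can find $u$, we can uniformly compute from $A$ a sequence $\seq{u_t:t\in\omega}$ with limit $u$.

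Let $V=\set{\Gamma(A,G)(0):G\text{ is good}}$. This is a nonempty subset of $u$, and consists of solutions to $\seq{A,\Delta,\Gamma}$. By K\"onig's lemma, $x\in V$ if and only if for every $u'\geq u$ there is a $u'$-good $F$ with $\Gamma(A,F\res u)(0)=x$. So $V$ is uniformly $\Pi^0_2$ in $A$. Fix a uniformly $A$-computable relation $R$ such that $x\in V$ if and only if $R(x,t)$ holds for infinitely many $t$.

List the pairs $(x,t)$ with $x<u_t$ and $R(x,t)$, in order of $t$. The list is infinite because $V\neq\emptyset$. Let $c(n)$ be the first coordinate of the $n$th pair. Then $c$ has bounded range, and every color it takes infinitely often belongs to $V$. So the color of any infinite monochromatic set for $c$ solves $\seq{A,\Delta,\Gamma}$.
\end{proof}

The two proofs show why the two first-order parts differ. Both use the same tree of good sets, and $\PS_1$ is needed to prove that this tree is infinite. That proof goes through $\FHL$, which as a problem is solved by unbounded search. A Weihrauch reduction needs the search to halt, but needs no proof that it does.

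\section{Questions}

Our bounds leave the dependence on the dimension open. In dimension $d$, Lemma~\ref{lem:coloring} reaches level $\lfloor\log_2d\rfloor$ of the fast-growing hierarchy, while Proposition~\ref{prop:upper} uses level $2^{d+1}-4$.

\begin{question}
Which level of the fast-growing hierarchy corresponds to $\FHL^d$?
\end{question}

Two colors suffice for all of our reversals except that of $\SHL$ to $\BS_2$. The first-order part of $\SHL$ for two colors thus lies between those of $\PS_1$ and $\BS_2+\PS_1$.

\begin{question}
Does $\SHL$ for two colors imply $\BS_2$ over $\RCA_0$?
\end{question}

Finally, $\SHL$ is the case of height one of the product form of Milliken's tree theorem. From height three on, that theorem is equivalent to arithmetical comprehension~\cite{ACDMP}. This leaves one case.

\begin{question}
What is the first-order part of the product form of Milliken's tree theorem for strong subtrees of height two? Does it include $\PS_2$ when arbitrarily many colors are allowed?
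\end{question}

\end{document}
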